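# A short proof of stability and hyperbolicity for the nonlocal Chafee–Infante equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carvalho and Moreira determined the stability and hyperbolicity of the equilibria of $u_t=a(\|u_x\|^2)u_{xx}+\lambda f(u)$. We prove their theorem by evaluating one quadratic form on two explicit subspaces. The form is positive on functions that vanish at the zeros of the equilibrium $\phi$. It is zero, nonlocal term included, on the pieces of $\phi'$ between consecutive critical points. Counting dimensions gives nondegeneracy and the exact index at once. We also treat the case where $a$ is only Lipschitz, in which a linearization need not exist.

## 1. Introduction

Let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ be the norm and inner product of $L^2(0,\pi)$. Let $X=H^1_0(0,\pi)$, with $\|v\|_X=\|v'\|$. We consider in $X$ the problem

$$u_t=a(\|u_x\|^2)u_{xx}+\lambda f(u),\qquad u(0,t)=u(\pi,t)=0. \tag{1}$$

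Throughout, $\lambda>0$, the function $a:[0,\infty)\to[m,M]\subset(0,\infty)$ is Lipschitz and non-decreasing, and $f\in C^2(\mathbb R)$ satisfies

$$f(0)=0,\qquad f'(0)=1,\qquad sf''(s)<0\ \ (s\ne0),\qquad \limsup_{|s|\to\infty}f(s)/s<0 .$$

Since $f(s)/s$ is the mean of $f'$ between $0$ and $s$,

$$f'(s)<f(s)/s<1\qquad(s\neq0). \tag{2}$$

### Definitions and statement

An equilibrium $\phi$ is *stable* if it is asymptotically stable in the sense of Lyapunov and has a neighbourhood in which no other solution stays for all $t\le0$. It is *unstable* if some nonconstant solution tends to $\phi$ as $t\to-\infty$.

It is *hyperbolic with index $k$* if there are a splitting $X=X_u\oplus X_s$ into closed subspaces with $\dim X_u=k$, maps $\theta_s:X_s\to X_u$ and $\theta_u:X_u\to X_s$ that vanish at $0$ and have Lipschitz constants less than $1$, and constants $\delta,C,\beta>0$ with the following properties. Put $J_s=[0,\infty)$, $J_u=(-\infty,0]$ and $W_*=\phi+\operatorname{graph}\theta_*$. For $*=s,u$:

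* **(a)** Every solution that stays within $\delta$ of $\phi$ on $J_*$ has $u(0)\in W_*$.
* **(b)** Every $u_0\in W_*$ within $\delta$ of $\phi$ is the value at $t=0$ of a solution on $J_*$ with $\|u(t)-\phi\|_X\le Ce^{-\beta|t|}\|u_0-\phi\|_X$.

This is the strict hyperbolicity of [CM, Definition 1.3], together with exponential rates. Indeed, $W_s\cap W_u=\{\phi\}$, so by (a) the set $\{\phi\}$ is an isolated invariant set. Also, (a) and (b) give the required inclusions between the graphs and the local stable and unstable sets. Index $0$ implies stability, and positive index implies instability.

**Theorem.** *Assume that $f$ is odd or that $a\in C^1$.*

1. *Every nonzero equilibrium of (1) with $j-1$ zeros in $(0,\pi)$ is hyperbolic with index $j-1$. In particular, it is stable if $j=1$ and unstable if $j\ge2$.*
2. *If $\lambda\le a(0)$, then $0$ is the only equilibrium and it is stable. If $\lambda>a(0)$, then $0$ is unstable.*
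3. *The equilibrium $0$ is hyperbolic whenever $\lambda\notin\{a(0)N^2:N=1,2,\dots\}$. At the excluded values its linearization has a nontrivial kernel.*

For $a(0)N^2<\lambda\le a(0)(N+1)^2$, the nonzero equilibria are $\phi_1^\pm,\dots,\phi_N^\pm$, where $\phi_j^\pm$ has $j-1$ interior zeros [LCLM, CCMV]. So the Theorem contains the main result of Carvalho and Moreira [CM, Theorem 1.6]. Our proof does not use this classification.

### Previous proofs

The case of constant $a$ is classical [CI, H, S]. Carvalho and Moreira [CM] change time to make (1) semilinear. The linearization is then a rank-one perturbation of a Sturm–Liouville operator. They analyse it for odd $f$ using the classical case, the spectral theory of Davidson and Dodds [DD], reflections, and a family of determinants. There are separate arguments for $j=1$, $j=2$, odd $j$ and even $j$. The value $j-1$ of the index is recorded in [MV].

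The simplest earlier proof I know is due to Arrieta, Carvalho, Moreira and Valero [ACMV]. It assumes $a\in C^1$ and does not need oddness. It starts from the monotonicity of the Chafee–Infante time maps and deduces nondegeneracy for the local problem. It then shows that the branches of local equilibria are differentiable in the parameter and that $\|\phi'\|$ increases along them. Finally it compares a hypothetical kernel element with the tangent to the branch. That method also gives a hyperbolicity criterion for non-monotone $a$, which is not considered here.

### What is new

The main contribution is the proof in Section 2, which replaces all of this spectral analysis. It works with a single equilibrium and treats all $j$ at once. It uses no time map, branch of solutions, symmetry, perturbation theory, or result about the local equation.

Its tools are classical: Picone's identity, and the use of $\phi'$ as a comparison function (see [H, §5.3]). The new observation is that the nonlocal term is nonnegative on the first test space and vanishes on the second, so it changes neither dimension count.

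Sections 2 and 3 prove the Theorem for $a\in C^1$, the setting of the earlier proofs. However, the arXiv version of [CM] states the result for Lipschitz $a$, although its proof uses $a'$. Section 4 is needed only for that additional case, for which I know of no earlier proof.

## 2. The dimension count

Let $g\in C^1(\mathbb R)$ satisfy $g(0)=0$ and $g'(s)<g(s)/s$ for $s\neq0$. Let $\phi\not\equiv0$ solve

$$\phi''+g(\phi)=0,\qquad \phi(0)=\phi(\pi)=0 .$$

By uniqueness for this ODE, the zeros of $\phi$ are simple. Call them $0=x_0<\dots<x_j=\pi$. The zeros of $\phi'$ are also simple, since $\phi'$ is a nonzero solution of $y''+g'(\phi)y=0$.

For $\kappa\ge0$ define, on $H^2\cap X$,

$$A_\kappa v=-v''-g'(\phi)v+\kappa\langle\phi'',v\rangle\phi'' .$$

This is a bounded symmetric perturbation of $-\partial_x^2$, so it is self-adjoint in $L^2$, bounded below, and has compact resolvent. Its quadratic form, defined on $X$, is

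$$Q_\kappa(v)=\int_0^\pi\big(v'^2-g'(\phi)v^2\big)\,dx+\kappa\langle\phi'',v\rangle^2 .$$

**Proposition.** *For every $\kappa\ge0$, the operator $A_\kappa$ has trivial kernel and exactly $j-1$ negative eigenvalues, counted with multiplicity.*

*Proof.* **A positive subspace.** The space $Y=\{v\in X: v(x_1)=\dots=v(x_{j-1})=0\}$ has codimension $j-1$. Between consecutive zeros of $\phi$ we have Picone's identity

$$v'^2-\frac{g(\phi)}{\phi}v^2=\Big(v'-\frac{\phi'}{\phi}v\Big)^2+\Big(\frac{\phi'}{\phi}v^2\Big)' .$$

For $v\in Y$, Cauchy–Schwarz gives $v(x)^2=o(|x-x_i|)$, so $\phi'v^2/\phi\to0$ at every $x_i$. Integrating, we get

$$Q_\kappa(v)\ge Q_0(v)\ge\int_0^\pi\Big(\frac{g(\phi)}{\phi}-g'(\phi)\Big)v^2\,dx>0\qquad(0\ne v\in Y). \tag{3}$$

**A null subspace.** By Rolle's theorem, choose $c_i\in(x_{i-1},x_i)$ with $\phi'(c_i)=0$, for $1\le i\le j$. The functions $z_i=\phi'\,\mathbf 1_{[c_i,c_{i+1}]}$, $1\le i\le j-1$, span a subspace $Z\subset X$ of dimension $j-1$. Since $\phi'''=-g'(\phi)\phi'$,

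$$Q_0(z_i)=\big[\phi'\phi''\big]_{c_i}^{c_{i+1}}=0,\qquad \langle\phi'',z_i\rangle=\big[\tfrac12\phi'^2\big]_{c_i}^{c_{i+1}}=0 .$$

The supports of the $z_i$ have disjoint interiors, so $Q_\kappa=0$ on $Z$. No nonzero $z\in Z$ is $C^1$: at the left end $c_i>0$ of its support, $z'$ jumps from $0$ to a nonzero multiple of $\phi''(c_i)\neq0$.

**Counting.** Let $E_-$ be the span of the eigenfunctions with negative eigenvalue, and let $E_0=\ker A_\kappa$. Since $Q_\kappa\le0$ on $E_-\oplus E_0$, this space meets $Y$ only in $0$. Hence

$$\dim E_-+\dim E_0\le j-1 .$$

Suppose $\dim E_-<j-1$. Then some nonzero $z\in Z$ is $L^2$-orthogonal to $E_-$. In an orthonormal basis of eigenfunctions $e_n$ with eigenvalues $\mu_n$, the sum $0=Q_\kappa(z)=\sum\mu_n\langle z,e_n\rangle^2$ has no negative term. Thus $z\in E_0\subset H^2\subset C^1$, a contradiction. So $\dim E_-=j-1$ and $E_0=\{0\}$. ∎

## 3. Proof of the Theorem when $a\in C^1$ or $\phi=0$

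### The semilinear equation

Put $b=\lambda/a$, a positive, non-increasing Lipschitz function. As in [LCLM, CM], consider

$$w_\tau=w_{xx}+F(w),\qquad F(w)=b(\|w_x\|^2)f(w), \tag{4}$$

with Dirichlet conditions. The map $F:X\to L^2$ is Lipschitz on bounded sets. By the standard theory [H, Chapter 3], (4) is locally well posed in $X$, solutions depend on their initial data in a locally Lipschitz way, and bounded half-orbits are precompact. Solutions exist for all $\tau\ge0$, because the energy

$$\tfrac12\int_0^{\|w_x\|^2}a(s)\,ds-\lambda\int_0^\pi\!\!\int_0^{w(x)}f(s)\,ds\,dx$$

is non-increasing and is at least $\frac m2\|w\|_X^2-C$.

The substitution $u(t)=w(\tau)$, $t=\int_0^\tau a(\|w_x(\sigma)\|^2)^{-1}d\sigma$, is a bijection between the solutions of (4) and those of (1), and $m|t|\le|\tau|\le M|t|$. It therefore preserves stability, instability and hyperbolicity, and we may work with (4).

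We use two textbook facts. Let $\phi$ be an equilibrium. Suppose that, for a bounded symmetric operator $B$ on $L^2$,

$$\|F(w_1)-F(w_2)-B(w_1-w_2)\|=o(\|w_1-w_2\|_X)\quad\text{as }w_1,w_2\to\phi\text{ in }X.$$

We then call $A=-\partial_x^2-B$ the *linearization* at $\phi$.

* **(S1)** If $A$ has trivial kernel and $k$ negative eigenvalues, then $\phi$ is hyperbolic with index $k$. This is the saddle point theorem [H, Theorem 5.2.1], [BCL, Theorem 4.4].
* **(S2)** If $A$ has a negative eigenvalue, then $\phi$ is unstable [H, Theorem 5.1.3 and its proof].

### The linearization

Fix an equilibrium $\phi$, and put $b_0=b(\|\phi'\|^2)$ and $g=b_0f$. Then $\phi''+g(\phi)=0$, and by (2) the function $g$ satisfies the hypotheses of Section 2.

Let $\|w_i-\phi\|_X\le\rho\le1$ for $i=1,2$, and put $z=w_1-w_2$ and $s_i=\|w_i'\|^2$. Write

$$b(s_1)-b(s_2)=-\tfrac12b_0\kappa\,(s_1-s_2),\qquad 0\le\kappa\le K:=2\operatorname{Lip}(b)/b_0 .$$

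We have $s_1-s_2=\langle w_1'+w_2',z'\rangle=-2\langle\phi'',z\rangle+O(\rho\|z\|_X)$, and $b_0f(w_2)=-\phi''+O(\rho)$ uniformly in $x$. Inserting these in

$$F(w_1)-F(w_2)=b(s_1)\big(f(w_1)-f(w_2)\big)+\big(b(s_1)-b(s_2)\big)f(w_2)$$

gives

$$F(w_1)-F(w_2)=g'(\phi)z-\kappa\langle\phi'',z\rangle\phi''+R,\qquad\|R\|\le C\rho\|z\|_X. \tag{5}$$

### Nonzero equilibria, with $a\in C^1$

By the mean value theorem we may take $\kappa=\kappa_0+o(1)$ as $\rho\to0$, where $\kappa_0=2a'(\|\phi'\|^2)/a(\|\phi'\|^2)\ge0$. So the linearization is $A_{\kappa_0}$. The Proposition and (S1) give part 1.

### The zero equilibrium, with $a$ Lipschitz

For $\phi=0$ the term containing $\kappa$ in (5) vanishes. The linearization is $-\partial_x^2-\lambda/a(0)$, with eigenvalues $n^2-\lambda/a(0)$, $n\geq1$. Now (S1) gives part 3, and (S2) gives instability for every $\lambda>a(0)$.

Let $\lambda\le a(0)$, so that $b\le1$. Multiply (4) by $-w_{xx}$ and use $\|w_{xx}\|\ge\|w_x\|$. With $b=b(\|w_x\|^2)$, we get

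$$\frac12\frac{d}{d\tau}\|w_x\|^2=-\|w_{xx}\|^2+b\int_0^\pi f'(w)w_x^2\,dx\le-b\int_0^\pi\big(1-f'(w)\big)w_x^2\,dx .$$

By (2), the right side is negative unless $w=0$. So $0$ is the only equilibrium, and it is Lyapunov stable. The limit set of a bounded half-orbit is nonempty and invariant, and $\|\cdot\|_X$ is constant on it, so it equals $\{0\}$. Thus every solution tends to $0$ as $\tau\to\infty$. A solution bounded for $\tau\le0$ tends to $0$ as $\tau\to-\infty$, and hence vanishes because its norm is non-increasing. This proves part 2, and completes the proof of the Theorem for $a\in C^1$. ∎

## 4. Nonzero equilibria when $a$ is only Lipschitz

It remains to prove part 1 for odd $f$ without differentiating $a$. Now $\kappa$ in (5) may vary in $[0,K]$. We show that the term containing it acts only in stable directions, where it is dissipative.

Let $X_u$ be the span of the eigenfunctions of $A_0$ with negative eigenvalue. Let $P$ be the $L^2$-orthogonal projection onto $X_u$, and put $X_s=X\cap\ker P$. By the Proposition, $\dim X_u=j-1$ and $Q_0(q)\ge c\|q\|^2$ on $X_s$ for some $c>0$. Since also $Q_0(q)\ge\|q\|_X^2-C\|q\|^2$, after decreasing $c$ we have

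$$Q_0(q)\ge c\|q\|_X^2\qquad(q\in X_s).$$

For $v=(p,q)\in X_u\oplus X_s$ we use the equivalent norm $|v|=\max(\|p\|_X,\|q\|_X)$.

**Step 1: $P\phi''=0$.** Since $g$ is odd, ODE uniqueness shows that $\phi$ is odd about each of its zeros. So $x_i=i\pi/j$, and $\phi$ extends to an odd $2\pi/j$-periodic solution on $\mathbb R$.

Let $A_0e=\mu e$ with $\mu<0$, and extend $e$ to be odd and $2\pi$-periodic. The potential $g'(\phi)$ is even and $2\pi/j$-periodic, so

$$\bar e(x)=\sum_{k=0}^{j-1}e(x+2k\pi/j)$$

solves the same differential equation as $e$. It is odd and $2\pi/j$-periodic, so it vanishes at every $x_i$. Since $Q_0(\bar e)=\mu\|\bar e\|^2\le0$, (3) forces $\bar e=0$. By the periodicity of $\phi''$, we conclude that $0=\int_{-\pi}^{\pi}\phi''\bar e\,dx=2j\langle\phi'',e\rangle$.

**Step 2: the time-$T$ map.** Let $\Phi(v)=w(T)-\phi$, where $w$ solves (4) with $w(0)=\phi+v$. Write

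$$\Phi(v)=\big(\Lambda Pv+G(v),\,H(v)\big),\qquad\Lambda=e^{-TA_0}|_{X_u},$$

so that $G(0)=0$ and $H(0)=0$. We claim that for suitable $T,r>0$, on the ball $D=\{|v|\le r\}$,

$$\|\Lambda^{-1}\|,\ \operatorname{Lip}G,\ \operatorname{Lip}H\ \le\ \tfrac14. \tag{6}$$

Let $z=(p,q)$ be the difference of two solutions starting in $\phi+D$. Below, only the constants $C_T$ depend on $T$, and none depends on $r$. For fixed $T$ and small $r$, Lipschitz dependence on the data shows that, on $[0,T]$, both solutions stay within $C_Tr$ of $\phi$ and $\|z\|_X\le C_T|z(0)|$. By (5) and Step 1,

$$p_\tau+A_0p=PR,\qquad q_\tau+A_0q+h=(I-P)R,$$

where $h=\kappa(\tau)\langle\phi'',q\rangle\phi''$ and $\|R\|\le C_Tr|z(0)|$. The first equation gives $\operatorname{Lip}G\le C_Tr$.

In the second equation, $\langle h,q\rangle\ge0$ and $\|h\|\le C\|q\|_X$. For $\eta>0$, the quantity $E=\|q\|^2+\eta Q_0(q)$ is equivalent to $\|q\|_X^2$. Multiplying the equation by $q+\eta A_0q$ gives

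$$\begin{aligned}\tfrac12E_\tau&=-Q_0(q)-\langle h,q\rangle+\langle R,q\rangle-\eta\|A_0q\|^2+\eta\langle R-h,A_0q\rangle\\&\le-c\|q\|_X^2+\|R\|\,\|q\|+\tfrac\eta4\|R-h\|^2 .\end{aligned}$$

Fix $\eta$ small, independently of $T$ and $r$. Then $E_\tau\le-2\gamma E+C\|R\|^2$ for some $\gamma>0$, so $\operatorname{Lip}H\le Ce^{-\gamma T}+C_Tr$. Finally, $\|\Lambda^{-1}\|\to0$ as $T\to\infty$. Taking $T$ large and then $r$ small proves (6).

**Step 3: the graphs.** We finish with Perron's contraction argument in a space of sequences (compare [I]). A sequence $v_n=(p_n,q_n)$ in $D$ is an orbit of $\Phi$ exactly when

$$p_n=\Lambda^{-1}\big(p_{n+1}-G(v_n)\big),\qquad q_{n+1}=H(v_n). \tag{7}$$

For sequences indexed by $n\ge0$, every component except $q_0$ occurs on a left side of (7). For sequences indexed by $n\le0$, the exception is $p_0$. In either case, prescribe the exceptional component to be $\xi$, with $\|\xi\|_X\le r$. By (6), the right sides then define a $\frac12$-contraction of the space of $D$-valued sequences with the supremum metric. So each $\xi$ determines exactly one half-orbit in $D$.

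Let $d$ be the distance between the half-orbits determined by $\xi$ and $\tilde\xi$. Their non-prescribed components differ by at most $d/2$, so $d=\|\xi-\tilde\xi\|_X$. Hence the non-prescribed component of $v_0$ is a $\frac12$-Lipschitz function of $\xi$ that vanishes at $0$. Call it $\theta_s$ in the forward case and $\theta_u$ in the backward case. Extend these maps to $X_s$ and $X_u$ by composing with the radial retraction onto $\{\|\xi\|_X\le r\}$, which is $1$-Lipschitz in a Hilbert space.

Taking $\tilde\xi=0$ shows that every half-orbit in $D$ has $|v_0|=\|\xi\|_X$, and that its non-prescribed components have norm at most $|v_0|/2$. The tail starting at $v_1$ (or $v_{-1}$) is again a half-orbit, and its prescribed component is one of these. So $|v_{\pm1}|\le|v_0|/2$, and by induction $|v_n|\le2^{-|n|}|v_0|$.

Sampling a solution at the times $nT$ now gives (a). Joining consecutive points $\phi+v_n$ by solutions of (4), and using Lipschitz dependence on $[0,T]$, gives (b). So $\phi$ is hyperbolic with index $j-1$, and the Theorem is proved. ∎
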